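\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\wt}{\widetilde}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}
\title{ENVELOPING SKEW FIELDS IN POSITIVE CHARACTERISTIC}
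\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In any characteristic prime to the order of the Weyl group, we prove the
Gelfand--Kirillov conjecture for Takiff algebras of all types. We also show
that the counterexamples of Alev, Ooms and Van den Bergh disappear modulo large
primes: all of them after central variables are adjoined, and infinitely many
of each type without this.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $\q$ be
the Lie algebra of a connected linear algebraic group over $k$, and let $D(\q)$
be the skew field of fractions of the enveloping algebra $U\q$. Call elements
\[
x_1,\dots,x_n,\quad y_1,\dots,y_n,\quad z_1,\dots,z_s
\]
of a $k$-algebra \emph{canonical} if $[x_i,y_j]=\delta_{ij}$ and all other
commutators among them vanish. The \emph{Weyl skew field} $D_{n,s}$ is the skew
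field of fractions of the algebra with these generators and relations. The
modular Gelfand--Kirillov problem asks whether $D(\q)$ is isomorphic to a Weyl
skew field.

In characteristic zero, the first counterexamples were the semidirect products
$\g\ltimes V$ of Alev, Ooms and Van den Bergh \cite{AOV}. Here $\g$ is the Lie
algebra of a connected semisimple group which is not special in the sense of
Serre, and $V$ is a representation of that group with trivial generic
stabilizer. Our purpose is to find out what becomes of these algebras modulo
$p$, and to solve the modular problem for Takiff algebras.

\subsection{}
For a skew field $D$ over $k$, write $D(c_1,\dots,c_e)$ for the skew field of
fractions of $D\otimes k[c_1,\dots,c_e]$. Let $G$ be a connected reductive group
over $k$ with Lie algebra $\g$, of dimension $n$ and rank $r$. Assume that $p$
does not divide the order of the Weyl group.

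Let $V$ be a finite dimensional rational $G$-module such that some point of
$V^*$ has zero stabilizer in $\g$. We show in \S\ref{sec:pol} that
\[
D(\g\ltimes V)(c_1,\dots,c_n)\simeq D_{n,\,\dim V}.
\]
This applies to every example of \cite{AOV}, reduced modulo a large prime. The
variables $c_i$ are not needed if $V$ has a submodule of codimension at least
$n$ which satisfies the same hypothesis. In particular, for $G$ adjoint,
\[
D(\g\ltimes\g^{\oplus m})\simeq D_{n,\,(m-1)n}\qquad\text{for all } m\geq 3.
\]
Thus in each Dynkin type there are infinitely many Lie algebras over
$\mathbb{Z}$ for which the conjecture is false over $\mathbb{C}$, but true in
every characteristic prime to the order of the Weyl group. The same holds for the
nine-dimensional example of \cite{AOV}, see \S\ref{gram}.

In \S\ref{sec:takiff} we prove that the Takiff algebras satisfy
\[
D\bigl(\g\otimes k[\eps]/(\eps^m)\bigr)\simeq D_{m(n-r)/2,\;mr}
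\qquad\text{for all } m\geq 2.
\]

\subsection{}
Gelfand and Kirillov \cite{GK} posed their conjecture in characteristic zero,
and proved it for $\mathfrak{sl}_n$ and for nilpotent Lie algebras. Premet
\cite{Pr} disproved it for simple Lie algebras outside types $A$, $C$ and $G_2$,
by reduction modulo $p$ and with the help of \cite{CTKPR} and \cite{Ta}. The
remaining types were recently excluded by Gavrish \cite{Ga}. The modular problem
is discussed in \cite{Pr}, where it is attributed to Alev. The work closest to
ours is that of Bois \cite{Bo}, who solved it for $\mathfrak{gl}_n$, for
$\mathfrak{sl}_n$ with $p\nmid n$, and for the Witt algebra.

Our proofs require an abelian ideal. They say nothing about simple Lie algebras,
so we do not settle the modular problem in general. Nor do we know whether the
variables $c_i$ above can always be omitted.

Several of our tools are known. Lemma \ref{finite} is due to Chernousov, Gille
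and Reichstein \cite{CGR}. The argument of \S\ref{sec:pol} combines the method of
moving frames with the idea of the no-name lemma, cf.\ \cite{BK}. Section
\ref{sec:slice} is a version of Mackey's passage to a little group, and it uses
the argument by which one proves that the variety of maximal tori is rational,
cf.\ \cite{Ch}. What is special to characteristic $p$ is that a frame need only
be equivariant under the Frobenius kernel, and that finite Galois coverings can
be moved into the center.

\section{\bf Torsors and frames}

\subsection{}
All algebraic groups are linear, and smooth unless they are Frobenius kernels.
For a connected group $G$, let $W(G)$ be the Weyl group of its reductive quotient
$G/R_u(G)$, and let $G_1$ be its first Frobenius kernel. Recall that a connected
solvable group over $k$ is split, so its torsors over any field $K\supset k$ are
trivial (\cite{Bor} \S15).

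We regard a connected reductive group $G$ as a split group over $\Fp$, with a
split maximal torus $T$ and its normalizer $N$. We include a proof of the
following result of \cite{CGR} in order to keep track of the characteristic.

\begin{Lem}\label{finite}
Let $G$ be connected reductive, with $p\nmid|W(G)|$. There is a finite subgroup
$\Gamma\subset N(\Fpb)$ such that every $N$-torsor and every $G$-torsor over any
field $K\supset k$ has a reduction to $\Gamma$.
\end{Lem}

\begin{proof}
A $G$-torsor has a reduction to $N$, because the corresponding twisted form of
$G$ has a maximal torus defined over $K$ (\cite{Bor} Theorem 18.2). So it suffices
to treat an $N$-torsor $E$.

Put $W=W(G)$ and $w=|W|$. The class of the extension $N(\Fpb)$ in
$H^2(W,T(\Fpb))$ is killed by $w$, so it comes from $H^2(W,T[w])$, where $T[w]$
denotes the $w$-torsion. Hence there is a subgroup $\Gamma_0\subset N(\Fpb)$ which
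maps onto $W$ with kernel $T[w]$. Let $\Gamma=\Gamma_0\cdot T[w^2]$.

The quotient $E/\Gamma_0$ is a torsor under the torus $T'$ obtained by twisting
$T/T[w]$ by the $W$-torsor $E/T$. This torus splits over a Galois extension of
degree dividing $w$. By Hilbert's Theorem 90 and corestriction, $w$ kills
$H^1(K,T')$. Now $E/\Gamma$ is the quotient of $E/\Gamma_0$ by $T'[w]$, so it is
a $T'$-torsor whose class is $w$ times that of $E/\Gamma_0$. Therefore
$E/\Gamma$ has a $K$-point, which is a reduction of $E$ to $\Gamma$.
\end{proof}

\begin{Lem}\label{frob}
Let $G$ be connected, with $p\nmid|W(G)|$, and let $E$ be a $G$-torsor over a
field $K\supset k$. If $E/G_1$ has a $K$-point, then so does $E$.
\end{Lem}

\begin{proof}
Suppose first that $G$ is reductive, and let $\Fr:G\to G$ be the Frobenius
endomorphism. Its kernel is $G_1$, so the push-forward $\Fr_*E=E/G_1$ is trivial.
Hence $\Fr^i_*E$ is trivial for all $i\geq1$. By Lemma \ref{finite}, $E$ is
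induced from a $\Gamma$-torsor. Since $\Gamma\subset G(\Fpb)$ is finite, $\Fr^i$
fixes $\Gamma$ pointwise for some $i\geq 1$. For this $i$ we have
$\Fr^i_*E\simeq E$.

In general, the reductive case shows that $E/R_u(G)$ is a trivial torsor. So $E$
is induced from an $R_u(G)$-torsor, and that torsor is trivial.
\end{proof}

\subsection{}
Let $X$ be a finite dimensional rational $G$-module, let $L=k(X)$, and let
$v\in L\otimes X$ be the generic point. An element $a\in\g$ acts on $L$ by the
derivation $\rho(a)$ such that $\rho(a)v=-av$. We embed $G$ in a general linear
group, and we apply derivations to vectors and matrices entry by entry.

The next lemma has no analogue in characteristic zero. There a solution $s$ would
be a $G$-equivariant rational map from $X$ to $G$, and a non-special group admits
no such map.

\begin{Lem}\label{frame}
Let $G$ be connected, with $p\nmid|W(G)|$. Assume that some point of $X$ has zero
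stabilizer in $\g$. Then there exists $s\in G(L)$ such that
\[
\rho(a)s=-as\qquad\text{for all } a\in\g.
\]
\end{Lem}

\begin{proof}
The group scheme $G_1$ is infinitesimal, so its action on $X$ restricts to an
action on $\Spec L$. The stabilizer of $v$ in $G_1$ has zero Lie algebra, by
semicontinuity, and hence is trivial. Thus the action on $\Spec L$ is free, and
$\Spec L$ is a $G_1$-torsor over the field of invariants $K$ (\cite{Mu} \S12).

Let $E$ be the quotient of $\Spec L\times G$ by the diagonal left action of
$G_1$. It is a right $G$-torsor over $K$. Since $G_1$ is normal in $G$, we have
$E/G_1=\Spec K\times G/G_1$. By Lemma \ref{frob}, $E$ has a $K$-point. Such a
point is a $G_1$-equivariant morphism $s:\Spec L\to G$. Differentiating the
equivariance gives the required identity.
\end{proof}

\section{\bf Canonical generators}

\subsection{}
To identify a skew field with $D_{n,s}$, it will be enough to find the right
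number of canonical generators.

\begin{Lem}\label{count}
Suppose that the skew field $D=D(\q)(c_1,\dots,c_e)$ is generated over $k$ by
canonical elements $x_1,\dots,x_n,y_1,\dots,y_n,z_1,\dots,z_s$, where
$2n+s=\dim\q+e$. Then $D\simeq D_{n,s}$.
\end{Lem}

\begin{proof}
The algebra $U\q$ is a finite module over a central polynomial subalgebra in
$\dim\q$ variables \cite{Za}. So the center of $D$ has transcendence degree
$2n+s$.

Let $B$ be the subalgebra generated by the canonical elements, and let $C$ be the
subfield generated by the $x_i^p$, $y_i^p$ and $z_j$. Then $C$ is central in $D$.
The ring $BC$ is a domain of finite dimension over $C$, so it is a skew field,
and $BC=D$. It follows that $C$ has transcendence degree $2n+s$, so its
generators are algebraically independent.

Now $D_{n,s}$ is obtained from its defining algebra by inverting the nonzero
polynomials in the $x_i^p$, $y_i^p$ and $z_j$. We therefore get a surjective
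homomorphism $D_{n,s}\to D$, which is necessarily injective.
\end{proof}

\subsection{}\label{gauge}
Let $Q$ be a connected group with Lie algebra $\q$, and let $\fa\subset\q$ be a
$Q$-stable abelian ideal. The field $L=k(\fa^*)$ is the field of fractions of
$U\fa$, so it lies in $D(\q)$. For $a\in\q$, the commutator with $a$ preserves
$L$. It is the derivation $\rho(a)$ with $\rho(a)v=-av$, where $v$ is the generic
point of $\fa^*$.

Suppose that $D(\q)$ is contained in a larger algebra, and that $M\supset L$ is a
subfield of this algebra which is stable under all $\rho(a)=[a,-]$. For
$u=\sum f_i\otimes a_i\in M\otimes\q$, put
\[
\widehat u=\sum f_ia_i,\qquad \rho(u)=\sum f_i\,\rho(a_i).
\]
The Leibniz rule gives
\begin{equation}\label{bracket}
[\widehat u,f]=\rho(u)f,\qquad
[\widehat u,\widehat{u'}]=\bigl([u,u']+\rho(u)u'-\rho(u')u\bigr)^{\wedge}
\end{equation}
for $f\in M$ and $u,u'\in M\otimes\q$. Here $[u,u']$ is the $M$-bilinear bracket.

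\begin{Lem}\label{flat}
Let $g\in Q(M)$, let $\partial_1,\dots,\partial_n$ be commuting $k$-derivations of
$M$, and put $u_i=-(\partial_ig)g^{-1}\in M\otimes\q$. If $\rho(u_i)=\partial_i$
for all $i$, then the elements $\widehat{u_i}$ commute with each other.
\end{Lem}

\begin{proof}
We have $\partial_iu_j=-(\partial_i\partial_jg)g^{-1}+u_ju_i$. Hence
$[u_i,u_j]+\partial_iu_j-\partial_ju_i=0$, and \eqref{bracket} applies.
\end{proof}

\section{\bf Commutative polarizations}\label{sec:pol}

\subsection{}
Let $Q$ be a connected group, and let $A\subset Q$ be a closed connected
commutative normal subgroup, with Lie algebra $\fa$. Put $G=Q/A$ and $n=\dim G$.
The action of $Q$ on $\fa$ factors through $G$. The hypothesis of the following
theorem implies that $\fa$ is a commutative polarization of $\q$, in the
terminology of \cite{EO}.

\begin{Thm}\label{main1}
Assume that $p\nmid|W(G)|$. Let $\fa_0\subset\fa$ be a $G$-submodule such that
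some point of $\fa_0^*$ has zero stabilizer in $\g$, and put
$e=\max(0,\,n-\dim\fa/\fa_0)$. Then
\[
D(\q)(c_1,\dots,c_e)\simeq D_{n,\;\dim\fa+e-n}.
\]
\end{Thm}

We work in $D=D(\q)(c_1,\dots,c_e)$, with the subfield $M=L(c_1,\dots,c_e)$. Call
an element of $M$ \emph{constant} if it is killed by $\rho(\q)$. Constants are
central in $D$. Note that $\rho(\fa)=0$ on $M$, so that $\g$ acts on $M$.

\subsection{}\label{coords}
We first choose coordinates on $M$ in which the action of $\g$ is simple. Let
$v_0$ be the restriction of $v$ to $\fa_0$, and let $L_0=k(v_0)=k(\fa_0^*)$. Choose
$s\in G(L_0)$ as in Lemma \ref{frame}. For $a\in\g$ we have
\[
\rho(a)(s^{-1}v)=s^{-1}av-s^{-1}av=0,
\]
so the coordinates of $s^{-1}v$ are constants. They generate $L$ over $L_0$.
The values of $s^{-1}v$ on $\fa_0$ lie in $L_0$, so its values on a basis of a
complement to $\fa_0$ already generate $L$ over $L_0$. Together with the $c_i$,
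they give constants $t_1,\dots,t_l$ such that
\[
M=L_0(t_1,\dots,t_l),\qquad l=\dim\fa/\fa_0+e\geq n.
\]
By comparing transcendence degrees, we see that the $t_i$ are algebraically
independent over $L_0$.

The variety $G$ is rational, so there is a point $\tau\in G(M)$ whose field of
definition $k(\tau)$ is $k(t_1,\dots,t_n)$. Put
\[
b=s\tau\in G(M),\qquad \zeta=b^{-1}v_0\in M\otimes\fa_0^*.
\]
Then $\rho(a)b=-ab$ for all $a\in\g$, and the coordinates of $\zeta$ are
constants. From $b$ and $\zeta$ we recover $v_0=b\zeta$, then $s\in G(k(v_0))$,
and finally $\tau=s^{-1}b$. Consequently
\[
M=k(b)(z_1,\dots,z_d),\qquad d=\dim\fa+e-n,
\]
where the $z_j$ are the coordinates of $\zeta$ and the elements
$t_{n+1},\dots,t_l$. The transcendence degree of $M$ is $n+d$. Hence $b$ is a
generic point of $G$, and the $z_j$ are algebraically independent over $k(b)$.

\subsection{}
We now prove Theorem \ref{main1}. Write $k(b)=k(y_1,\dots,y_n)$, and let
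$\partial_i$ be the derivation $\partial/\partial y_i$ of $M=k(y,z)$. Since
$A$-torsors over fields are trivial, $b$ lifts to a point $g\in Q(k(b))$. Put
\[
u_i=-(\partial_ig)g^{-1},\qquad x_i=\widehat{u_i}.
\]
The image of $u_i$ in $M\otimes\g$ is $-(\partial_ib)b^{-1}$. Therefore
$\rho(u_i)b=\partial_ib$. Also $\rho(u_i)z_j=0$, so $\rho(u_i)=\partial_i$. By
\eqref{bracket} and Lemma \ref{flat}, the elements $x_i,y_i,z_j$ are canonical.

The $\partial_i$ form a basis of the derivations of $k(b)=k(G)$. So the images of
the $u_i$ form a basis of $M\otimes\g$. As $\fa\subset M$, it follows that
$\q\subset M+\sum_i Mx_i$. Thus our canonical elements generate $D$. Their number
is $2n+d=\dim\q+e$, and the theorem follows from Lemma \ref{count}.

\subsection{}
Applying the theorem to $Q=G\ltimes V$ and $A=V$, we obtain

\begin{Cor}\label{semi}
Let $G$ be connected of dimension $n$, with $p\nmid|W(G)|$. Let $V$ be a finite
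dimensional rational $G$-module, and let $V_0\subset V$ be a submodule such that
some point of $V_0^*$ has zero stabilizer in $\g$. Then
\[
D(\g\ltimes V)(c_1,\dots,c_n)\simeq D_{n,\,\dim V}.
\]
If moreover $\dim V/V_0\geq n$, then $D(\g\ltimes V)\simeq D_{n,\,\dim V-n}$.
\end{Cor}

Consider an example of \cite{AOV}, and choose a Chevalley form of the group and
an admissible lattice in the representation. The existence of a point with zero
stabilizer in $\g$ is expressed by the nonvanishing of a minor. Thus Corollary
\ref{semi}, with $V_0=V$, applies to the reduction modulo any sufficiently large
prime. For copies of the adjoint representation we can be more precise.

\begin{Cor}\label{adjoint}
Let $G$ be a semisimple adjoint group of dimension $n$, with $p\nmid|W(G)|$. Then
$D(\g\ltimes\g^{\oplus m})\simeq D_{n,\,(m-1)n}$ for all $m\geq3$.
\end{Cor}

\begin{proof}
We check that $V_0=\g\oplus\g$ satisfies the hypothesis of Corollary \ref{semi}.
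Let $\ft$ be the Lie algebra of $T$, and regard $\ft^*$ as the space of linear
forms on $\g$ which vanish on the root spaces. Since $|W(G)|$ is even, $p$ is odd.
Hence the coroots $h_\alpha\in\ft$ are nonzero.

Choose $\xi_1\in\ft^*$ with $\xi_1(h_\alpha)\neq0$ for all $\alpha$. Its stabilizer
in $\g$ is $\ft$. Choose $\xi_2\in\g^*$ which is nonzero on each root space. An
element of $\ft$ which kills $\xi_2$ is annihilated by the differentials of all
the roots. It is zero, because the simple roots form a basis of the character
group of $T$.
\end{proof}

\section{\bf Restriction to a slice}\label{sec:slice}

\subsection{}
We return to the setting of \S\ref{gauge}, and we now allow the generic
stabilizer to be larger than $\fa$. Let $H\subset Q$ be a closed subgroup whose
Lie algebra $\h$ contains $\fa$. Let $S\subset\fa^*$ be an $H$-stable linear
subspace, and let $\Gamma\subset H$ be a finite subgroup. We make two assumptions.
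\begin{itemize}
\item[(a)] The action map $Q\times^HS\to\fa^*$ is birational.
\item[(b)] Every $H$-torsor over a field containing $k$ has a reduction to
$\Gamma$.
\end{itemize}
The annihilator $S^\perp\subset\fa$ is an $H$-stable ideal of $\h$. Put
\[
\bar\h=\h/S^\perp,\qquad Y=Q/H,\qquad d=\dim Y,\qquad D=D(\q).
\]
By (a), $\dim S^\perp=d$, and therefore $\dim\q=2d+\dim\bar\h$.

\begin{Prop}\label{slice}
There exist canonical elements $x_1,\dots,x_d,y_1,\dots,y_d\in D$, a Galois
extension $\wt K$ of the central subfield $K=k(y_1^p,\dots,y_d^p)$ with Galois
group $\Gamma'\subset\Gamma$, and a $\Gamma'$-equivariant homomorphism of Lie
algebras over $\wt K$
\[
\varphi:\wt K\otimes\bar\h\longrightarrow D\otimes_K\wt K
\]
with the following properties.
\begin{itemize}
\item[(i)] The image of $\varphi$ commutes with all $x_i$ and $y_i$.
\item[(ii)] The map $\varphi$ embeds $\fa/S^\perp$ in a commutative subfield of
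$D\otimes_K\wt K$.
\item[(iii)] The skew field $D$ is generated by the $x_i$, the $y_i$ and
$\varphi(\h')$, where $\h'=(\wt K\otimes\bar\h)^{\Gamma'}$.
\end{itemize}
\end{Prop}

Here $\Gamma'$ acts diagonally on $\wt K\otimes\bar\h$. By Galois descent, $\h'$ is
a $K$-form of $\bar\h$.

\subsection{}
We begin the proof by checking that $Y$ is rational. For $y=gH$, write $S_y=gS$.
Choose a nonempty open set $U\subset\fa^*$ over which the map in (a) is an
isomorphism, and let $\pi:U\to Y$ be the resulting projection. Fix $\xi\in U$, put
$y_0=\pi(\xi)$, and let $C$ be a complement to $S_{y_0}$ in $\fa^*$.

For $y$ near $y_0$, the subspace $S_y$ meets $\xi+C$ in a single point
$\sigma(y)$, which depends regularly on $y$. As $\sigma(y_0)=\xi$, we have
$\sigma(y)\in U$ and $\pi(\sigma(y))=y$ for $y$ near $y_0$. Since $\dim C=d$, the
map $\sigma$ is a birational isomorphism from $Y$ to $\xi+C$.

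Thus $F=k(Y)$ has the form $k(y_1,\dots,y_d)$. We regard $F$ as a subfield of $L$
by means of $\pi$. The field $K=F^p$ is central in $D$, because derivations kill
$p$-th powers.

\subsection{}
Apply (b) to the generic fiber of $Q\to Y$, and take a connected component of the
resulting $\Gamma$-torsor. We obtain a Galois extension $\wt F/F$ with group
$\Gamma'\subset\Gamma$, and a point $g\in Q(\wt F)$ over the generic point of $Y$,
such that
\[
\gamma(g)=g\gamma\qquad\text{for all }\gamma\in\Gamma'.
\]
By (a), $L$ is the function field of a vector space over $F$, and $g$ identifies
the base change of this vector space to $\wt F$ with $\wt F\otimes S$. Hence
$\wt L=L\otimes_F\wt F$ is a field, and $\wt L=\wt F(\eta)$, where $\eta=g^{-1}v$
is the generic point of $S$ over $\wt F$.

Put $\wt K=\wt F^{\,p}$. It is a Galois extension of $K$ with group $\Gamma'$.
Since $\wt F/F$ is separable, we have $\wt F=F\otimes_K\wt K$. Consequently
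\[
\wt L=L\otimes_K\wt K\ \subset\ D\otimes_K\wt K.
\]
The field $\wt L$ is stable under $\ad\q$, so we may use \S\ref{gauge} with
$M=\wt L$. As $\wt L/L$ is separable, a $k$-derivation of $\wt L$ is determined by
its value on $v$.

\subsection{}
Extend $\partial/\partial y_i$ to $\wt F$, and then to a derivation $\partial_i$ of
$\wt L$ with $\partial_i\eta=0$. Put
\[
u_i=-(\partial_ig)g^{-1}\in\wt F\otimes\q,\qquad x_i=\widehat{u_i}.
\]
The elements $u_i$ are $\Gamma'$-invariant, so $x_i\in D$. Since $v=g\eta$, we have
$\rho(u_i)v=(\partial_ig)\eta=\partial_iv$. Thus $\rho(u_i)=\partial_i$, and the
$x_i,y_i$ are canonical by \eqref{bracket} and Lemma \ref{flat}.

For $a\in\h$, put
\[
a^g=\Ad(g)a\in\wt F\otimes\q,\qquad \varphi(a)=\widehat{a^g}.
\]
Then $\rho(a^g)v=-ga\eta$. It follows that $\rho(a^g)$ is the $\wt F$-linear
derivation which sends $\eta$ to $-a\eta$. In particular it kills $\wt F$, so
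$\varphi(a)$ commutes with the $y_i$. Formula \eqref{bracket} now gives
\[
[\varphi(a),\varphi(a')]=\varphi([a,a']),\qquad
[x_i,\varphi(a)]=\bigl([u_i,a^g]+\partial_i(a^g)\bigr)^\wedge=0,
\]
where the last equality holds because $\partial_i(a^g)=-[u_i,a^g]$.

If $a\in\fa$, then $\varphi(a)=v(a^g)=\eta(a)\in\wt L$. This vanishes precisely
when $a\in S^\perp$. So $\varphi$ factors through $\bar\h$, and we extend it
$\wt K$-linearly. It is $\Gamma'$-equivariant, since
$\gamma(a^g)=(\Ad(\gamma)a)^g$. We have established (i) and (ii).

Finally, let $D'\subset D$ be the skew subfield generated by the elements listed
in (iii). The algebra $D'\otimes_K\wt K$ contains $\wt F$, the $x_i$ and the image
of $\varphi$. The $\partial_i$ form a basis of vector fields at the generic point
of $Q/H$, so the $u_i$ together with $\Ad(g)\h$ span $\wt F\otimes\q$ over $\wt F$.
Therefore $\q\subset D'\otimes_K\wt K$. Taking $\Gamma'$-invariants, we get
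$\q\subset D'$. This proves (iii), and with it Proposition \ref{slice}.

\subsection{}\label{gram}
Suppose that $\bar\h$ is abelian. Then the $x_i$, the $y_i$ and the images of a
$K$-basis of $\h'$ are canonical generators of $D$. There are
$2d+\dim\bar\h=\dim\q$ of them, so Lemma \ref{count} yields

\begin{Cor}\label{abelian}
If {\rm(a)} and {\rm(b)} hold and $\bar\h$ is abelian, then
$D(\q)\simeq D_{d,\,\dim\bar\h}$.
\end{Cor}

\medskip\noindent
{\bf Example.}\, Let $p$ be odd, let $V=(k^N)^{\oplus(N-1)}$, and let
$Q=\SO_N\ltimes V$ with $N\geq3$. Take $\fa=V$, identified with its dual. Fix an
orthonormal basis of $k^N$. Let $S$ consist of the tuples $(v_1,\dots,v_{N-1})$
such that $v_i$ lies in the span of the first $i$ basis vectors. Let $\Gamma$ be
the group of diagonal matrices in $\SO_N$, and let $H=\Gamma\ltimes V$.

Then $Q/H$ is the variety of ordered decompositions of $k^N$ into orthogonal
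non-isotropic lines, and (a) is the Gram--Schmidt process. Condition (b) holds
because torsors under a vector space are trivial. The Lie algebra $\bar\h$ is
abelian, so
\[
D(\mathfrak{so}_N\ltimes V)\simeq D_{d,d},\qquad d=N(N-1)/2.
\]
For $N=3$ this is the nine-dimensional algebra
$\mathfrak{sl}_2\ltimes(\mathfrak{sl}_2\oplus\mathfrak{sl}_2)$ of \cite{AOV}.

\section{\bf Takiff algebras}\label{sec:takiff}

\subsection{}
Let $G$ be a connected reductive group of rank $r$, with root system $\Phi$. For a
variety or a vector space $X$, write $J_mX$ for the scheme of its points with
values in $k[\eps]/(\eps^m)$. Thus the Takiff algebra
$J_m\g=\g\otimes k[\eps]/(\eps^m)$ is the Lie algebra of the connected group
$J_mG$.

\begin{Thm}\label{main2}
If $p\nmid|W(G)|$ and $m\geq2$, then $D(J_m\g)\simeq D_{m|\Phi|/2,\;mr}$.
\end{Thm}

The statement is obvious if $G$ is a torus. We may therefore assume that $\Phi$ is
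nonempty, and then $p$ is odd. Write $\g=\ft\oplus\fr$, where $\fr$ is the sum of
the root spaces, and identify $\ft^*$ with the annihilator of $\fr$. Choose root
vectors $e_\alpha$ with $[e_\alpha,e_{-\alpha}]=h_\alpha$. Since
$d\alpha(h_\alpha)=2$, both $h_\alpha$ and $d\alpha$ are nonzero.

\subsection{}
We will apply Proposition \ref{slice} to $Q=J_mG$. Put
\[
j=\lfloor m/2\rfloor\geq1,\qquad l=m-j,\qquad \fa=\eps^lJ_m\g.
\]
The ideal $\fa$ is abelian. Taking the coefficient of $\eps^{m-1}$ in the natural
pairing identifies $\fa^*$ with $J_j\g^*$, on which $Q$ acts through $J_jG$. Let
$S=J_j\ft^*$, and let $H$ be the preimage of $J_jN$ in $Q$. Then $\h\supset\fa$ and
$d=j|\Phi|$.

To verify (a), let $\ft^*_{\mathrm{reg}}$ be the nonempty open set of all
$\lambda\in\ft^*$ such that $\lambda(h_\alpha)\neq0$ for every $\alpha$. For such
$\lambda$, the stabilizer in $\g$ is $\ft$, and $\g^*=\g\lambda\oplus\ft^*$. Hence
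the map
\[
G\times^N\ft^*_{\mathrm{reg}}\longrightarrow\g^*
\]
is \'etale. An element of $G$ which takes one point of $\ft^*_{\mathrm{reg}}$ to
another normalizes $\ft$. The normalizer of $\ft$ in $G$ is $N$: its Lie algebra
normalizes $\ft$ and so equals $\ft$, whence its identity component is $T$. Thus
the map is also injective, so it is an open immersion. Passing to jets, we get an
open immersion of $J_jG\times^{J_jN}J_j\ft^*_{\mathrm{reg}}$ into $J_j\g^*$. This
proves (a).

The group $H$ is the semidirect product of $N$ with a unipotent group. The latter
is filtered by congruence subgroups, and each successive quotient is $\ft$ or
$\g$, with the linear action of $N$. Twisted forms of these quotients are vector
spaces and have no nontrivial torsors. So every $H$-torsor over a field has a
reduction to $N$. Condition (b) follows, with $\Gamma\subset N$ as in Lemma
\ref{finite}.

We have $\h=J_m\ft+\eps^jJ_m\g$ and $S^\perp=\eps^lJ_m\fr$. Hence there is an
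$N$-stable decomposition
\begin{equation}\label{little}
\bar\h=\fc\oplus\fm,\qquad \fc=J_m\ft,\qquad \fm=\eps^jJ_m\fr\,/\,\eps^lJ_m\fr.
\end{equation}
If $m$ is even, then $l=j$ and $\bar\h=\fc$ is abelian. In this case Theorem
\ref{main2} follows from Corollary \ref{abelian}.

\subsection{}
Now let $m=2j+1$, so that $l=j+1$. The space $\fm$ has the basis $\eps^je_\alpha$,
$\alpha\in\Phi$. The subalgebra $\fc$ is abelian, and $[\fc,\fm]\subset\fm$. The
subspace $\fz=\eps^{m-1}\ft$ of $\fc$ is central in $\bar\h$, and it lies in
$\fa/S^\perp$. In $\bar\h$ we have
\begin{equation}\label{heis}
[\eps^je_\alpha,\eps^je_\beta]=
\begin{cases}
\eps^{m-1}h_\alpha&\text{if }\beta=-\alpha,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Take $x_i,y_i,K,\wt K$ and $\varphi$ from Proposition \ref{slice}. Let
$\fc',\fm',\fz'\subset\h'$ be the $K$-forms of $\fc,\fm,\fz$. The subfield
$Z\subset D$ generated by $K$ and $\varphi(\fz')$ is central, by (i) and (iii).
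Extend $\varphi$ to a $Z$-linear map from $P=Z\otimes_K\fm'$ to $D$. The formula
\[
\omega(a,a')=[\varphi(a),\varphi(a')]
\]
defines an alternating form on $P$ with values in $Z$.

By \eqref{heis}, the Gram determinant of $\omega$ in a $K$-basis of $\fm'$ equals
$\prod_{\alpha\in\Phi}\varphi(\eps^{m-1}h_\alpha)$, up to a nonzero factor in
$\wt K$. This product is nonzero by (ii). So $P$ has a symplectic basis. Its image
under $\varphi$ consists of canonical elements $x'_i,y'_i$, where
$1\leq i\leq|\Phi|/2$, and they commute with all the $x_i$ and $y_i$.

\subsection{}
It remains to correct the elements of $\varphi(\fc')$ so that they become central.
Since $p$ is odd, symmetrized quadratic expressions in the $x'_i$ and $y'_i$ give a
homomorphism of Lie algebras $\mu:\mathfrak{sp}(P)\to D$ over $Z$ such that
\[
[\mu(X),\varphi(a)]=\varphi(Xa)\qquad\text{for }X\in\mathfrak{sp}(P),\ a\in P.
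\]
For $c\in\fc'$, the operator $\ad c$ on $P$ lies in $\mathfrak{sp}(P)$, by the
Jacobi identity. Put
\[
\psi(c)=\varphi(c)-\mu(\ad c).
\]
This element commutes with the $x_i$, the $y_i$ and $\varphi(P)$. In particular it
commutes with the image of $\mu$. For $c_1,c_2\in\fc'$ we therefore have
\[
[\psi(c_1),\varphi(c_2)]=-[\mu(\ad c_1),\varphi(c_2)]
=-[\mu(\ad c_1),\mu(\ad c_2)]=0.
\]
By (iii), $\psi(\fc')$ is central in $D$.

Let $z_1,\dots,z_{mr}$ be the images under $\psi$ of a $K$-basis of $\fc'$. The
elements $x_i,x'_i,y_i,y'_i,z_1,\dots,z_{mr}$ are canonical. The skew field which
they generate contains $K$ and $\psi(\fc')$. Since $\psi=\varphi$ on $\fz'$, it
contains $Z$. Hence it contains $\varphi(P)$, the image of $\mu$, and
$\varphi(\fc')$, so it is all of $D$. The number of generators is
\[
2j|\Phi|+|\Phi|+mr=m\dim\g.
\]
An application of Lemma \ref{count} finishes the proof of Theorem \ref{main2}.

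\end{document}
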